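\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Fb}{\overline{\F}_p}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rel}{Rel}

\newtheorem{dummy}{Dummy}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{prop}[dummy]{Proposition}
\newtheorem{cor}[dummy]{Corollary}
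\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title{Which generating series lead to polynomial congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mattarei and Tauraso evaluated modulo a prime $p$, in terms of finite polylogarithms, the truncations of several series of level at most three which involve central binomial coefficients. We determine the algebraic curves to which this phenomenon extends. Let $\beta$ be an algebraic power series in $x$. If the curve relating $x$ and $\beta$ has genus zero, then the truncation of every polylogarithmic series on that curve, of any level, can be evaluated modulo any power of $p$ by finite multiple polylogarithms. If the genus is positive, this fails already modulo $p$, on every infinite set of primes.

For a single algebraic series we give a necessary and sufficient condition in terms of holomorphic differentials. As an application, the polynomial $\sum_{0<k<p/m}\binom{rk}{k}x^k/k^d$, where $r\ge2$, has a closed form modulo $p$ exactly when $m$ divides $r$ or $r-1$. We also exhibit a series of level one whose truncation has a closed form precisely at the Wieferich primes.
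\end{abstract}

\maketitle

\section{Introduction}

A generating function which is cut off before its term of degree $p$ often keeps a closed form modulo the prime $p$. Some of the best examples involve the {\em finite polylogarithms} $\pounds_d(z)=\sum_{k=1}^{p-1}z^k/k^d$. With $x=\alpha\beta$, $\alpha+\beta=1$ and $H_k^{(2)}=\sum_{j=1}^k1/j^2$, Mattarei and Tauraso proved in~\cite[Theorem~9]{MT18} that for $p>3$
\begin{equation}\label{eq:MT}
\begin{aligned}
\sum_{k=1}^{p-1}\binom{2k}{k}\frac{x^k}{k}&\equiv\pounds_1(\alpha)+\pounds_1(\beta)\pmod p,\\
\sum_{k=1}^{p-1}\binom{2k}{k}\frac{x^k}{k^2}&\equiv2\pounds_2(\alpha)+2\pounds_2(\beta)\pmod p,\\
\sum_{k=1}^{p-1}\binom{2k}{k}\biggl(\frac{H_k^{(2)}}{k}+\frac1{k^3}\biggr)x^k&\equiv4\pounds_3(\alpha)+4\pounds_3(\beta)\pmod p.
\end{aligned}
\end{equation}
They started from closed forms for the infinite series, such as $2\Li_2(\beta)-\Li_1(\beta)^2$ for the second one, and compared degrees in $\beta$. In their terminology these series have {\em level} one, two and three.

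The same authors obtained related congruences modulo small powers of $p$ in~\cite{MT13}, and went on to $\binom{3k}{k}$ in~\cite{MT22} and to $\binom{rk}{k}$ in~\cite{MT25}. In particular, the last paper evaluates $\sum_k\binom{rk}{k}x^k/k$ modulo $p^2$ over the range $0<k<p$, and modulo $p$ over the range $0<k<p/r$. Its results involve $\pounds_d$ only for $d\le2$. At level zero, Chen, Hou and Zeilberger~\cite{CHZ} evaluated modulo $p$ the partial sums of constant terms of powers of a Laurent polynomial in one variable.

Our goal is to find the scope of the principle that a closed form for a series yields one for its truncation. The closed forms behind Equations~\eqref{eq:MT} live on the curve $x=\beta(1-\beta)$, and it turns out that only the genus of the curve matters. Let $\beta\ne0$ be any algebraic power series in $x$ without constant term, and let $n$ be its degree. Our main result, Theorem~\ref{thm:main}, is the following alternative.
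\begin{itemize}
\item If the curve relating $x$ and $\beta$ has genus zero, then every series built from rational functions and polylogarithms on the curve has a truncation which can be evaluated, modulo any power of $p$, by a fixed formula in finite multiple polylogarithms. There is no restriction on the level.
\item If the genus is positive, then there is no infinite set of primes on which the truncations of $\Li_1(\beta),\dots,\Li_n(\beta)$ all have closed forms, even modulo $p$.
\end{itemize}
In the second statement closed forms are meant in a wide sense, defined in Section~\ref{sec:closed}. They may involve algebraic functions, finite multiple polylogarithms with algebraic arguments, and arbitrary $p$th powers and constants depending on $p$.

The first statement rests on an exact identity, proved in Section~\ref{sec:basic}, which describes truncation under a rational change of variable. As in~\cite{MT25} it uses all the conjugates of an algebraic function at once, and as in~\cite{CHZ} it treats a partial sum as a single coefficient. We apply it to arbitrary curves of genus zero in Section~\ref{sec:rational}. In Section~\ref{sec:rk} we work out the sums $\sum_k\binom{rk}{k}x^k/k^d$ for all $r$ and $d$, and we answer a question from~\cite{MT25}. To give one instance, let $\beta_1,\dots,\beta_r$ be the roots of $\beta(1-\beta)^{r-1}=x$ and let $\alpha_i=1-\beta_i$. Then modulo any prime $p>3$ which does not divide $r$ we have
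\begin{multline*}
\sum_{0<k<p/r}\binom{rk}{k}\frac{x^k}{k^3}\\
\equiv\sum_{i=1}^r\bigl(r\pounds_3(\beta_i)+r(r-1)\pounds_3(\alpha_i)+(r-1)\alpha_i^p\pounds_3(-\beta_i/\alpha_i)\bigr).
\end{multline*}

In Section~\ref{sec:algebraic} we settle level zero series by series. Theorem~\ref{thm:algebraic} characterizes, among all power series, those whose truncations have algebraic closed forms modulo $p$. They are the algebraic series for which certain holomorphic differentials vanish at the origin. The same obstruction leads to the proof of the main result in Section~\ref{sec:genus}.

Section~\ref{sec:applications} contains three applications. We find all $m$ for which $\sum_{0<k<p/m}\binom{rk}{k}x^k/k^d$ has a closed form; for example, $\sum_{0<k<p/3}\binom{2k}{k}x^k$ has none. We show that the truncations of all algebraic hypergeometric series have closed forms. Finally, one might hope for a criterion like Theorem~\ref{thm:algebraic} for individual series of positive level on a curve of positive genus. We do not give one, and Theorem~\ref{thm:Wieferich} shows what stands in the way: already at level one, the primes at which a closed form exists can be the Wieferich primes. All our negative results concern polynomial congruences, and leave room for evaluations at special values of $x$.

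\section{A basic identity: truncation and change of variable}\label{sec:basic}

Every series we truncate has its coefficients in some number field. For a power series or Laurent series $F=\sum_kc_kx^k$ we write $T_NF=\sum_{k<N}c_kx^k$, and similarly for other variables.

Let $\Omega$ be the algebraic closure of $\Q(x)$ in the field of Puiseux series over $\Qb$. By a {\em place} above $p$ we mean a valuation $\pp$ of $\Omega$ which extends the $p$-adic Gauss valuation of $\Q(x)$. A congruence modulo $p^e$ is required to hold at all places above $p$. We say that $p$ is {\em large} if it exceeds a bound depending on the data which have been fixed. A fixed nonzero element of $\Omega$ is a unit at all places above large primes. These places are unramified on any fixed finite extension of $\Q(x)$, where congruence modulo $p$ is therefore the same as equality of residues. By Eisenstein's theorem, all coefficients of an algebraic series are integral at large primes.

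\begin{theorem}\label{thm:basic}
Let $\phi\in\Qb(t)$ satisfy $\phi(t)=t+O(t^2)$. Let $t_1,\dots,t_n\in\Omega$ be the roots of $\phi(t)=x$, and let $\gamma_1,\dots,\gamma_m$ be the finite poles of $\phi$, repeated according to multiplicity. Given a power series $F$ and an integer $N\ge1$, set
\[
G(t)=F(\phi(t)),\qquad H(t)=T_N\bigl((t/\phi(t))^N\,G(t)\bigr).
\]
Then
\begin{equation}\label{eq:basic}
T_NF=\sum_{i=1}^n(x/t_i)^NH(t_i)-\sum_{j=1}^m(x/\gamma_j)^NH(\gamma_j).
\end{equation}
\end{theorem}

\begin{proof}
Expanding $1/(y-x)$ in powers of $y$ we find
\begin{equation}\label{eq:residue}
(T_NF)(x)=-x^N\Res_{y=0}\frac{F(y)\,\dd y}{y^N(y-x)}.
\end{equation}
The substitution $y=\phi(t)$ preserves residues, and turns this into
\begin{equation}\label{eq:coefficient}
T_NF=-x^N\,[t^{N-1}]\bigl(\lambda(t)\,(t/\phi(t))^N\,G(t)\bigr),
\end{equation}
where
\[
\lambda(t)=\frac{\phi'(t)}{\phi(t)-x}=\sum_{i=1}^n\frac1{t-t_i}-\sum_{j=1}^m\frac1{t-\gamma_j}.
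\]
Because $\lambda$ is regular at $t=0$, we may replace $(t/\phi)^NG$ with $H$. Now apply Equation~\eqref{eq:residue} to each partial fraction, with $H$ in place of $F$, and with $t_i$ or $\gamma_j$ in place of $x$.
\end{proof}

If $N=q$ is a power of a large prime $p$, then $(t/\phi)^q\equiv1\pmod{(t^q,p)}$. Hence $H\equiv T_qG\pmod p$, provided $T_qF$ has integral coefficients. For $\phi(t)=t(1-t)$ this holds for every $p$, and Equation~\eqref{eq:basic} gives
\[
T_qF\equiv\alpha^q\,(T_qG)(\beta)+\beta^q\,(T_qG)(\alpha)\pmod p.
\]
Equations~\eqref{eq:MT} follow from this and Mirimanoff's congruence
\begin{equation}\label{eq:Mirimanoff}
T_p\bigl(\Li_1(t)^d/d!\bigr)\equiv(-1)^{d-1}\pounds_d(1-t)\pmod p\qquad(0<d<p-1),
\end{equation}
for which see~\cite[Section~3]{MT13}. For example, the third series has $G=4\Li_3(t)+\frac23\Li_1(t)^3$ by~\cite[Theorem~8]{MT18}, so that $T_pG\equiv4\pounds_3(t)+4\pounds_3(1-t)$, and $\alpha^p+\beta^p\equiv1$.

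\section{Polylogarithmic series on curves of genus zero}\label{sec:rational}

A list $\bs=(s_1,\dots,s_\ell)$ of positive integers has {\em weight} $|\bs|=s_1+\dots+s_\ell$ and {\em depth} $\ell=\ell(\bs)$. The corresponding {\em finite multiple polylogarithm} (see~\cite{SS}) is
\begin{equation}\label{eq:fmp}
\pounds_{\bs}(z_1,\dots,z_\ell)=\sum_{p>k_1>\dots>k_\ell>0}\frac{z_1^{k_1}\cdots z_\ell^{k_\ell}}{k_1^{s_1}\cdots k_\ell^{s_\ell}},
\end{equation}
and $\Li_{\bs}$ is the same sum without the bound $p$. Both equal $1$ for the empty list. We write $\pounds_{\bs}(z)$ for $\pounds_{\bs}(z,1,\dots,1)$, and likewise $\Li_{\bs}(z)$. Termwise integration gives
\begin{equation}\label{eq:integration}
\begin{aligned}
\int_0^t\Li_{\bs}(z_1t,z_2,\dots)\frac{\dd t}{t}&=\Li_{(s_1+1,s_2,\dots)}(z_1t,z_2,\dots)&&(\ell>0),\\
\int_0^t\Li_{\bs}(z_1t,z_2,\dots)\frac{\dd t}{b-t}&=\Li_{(1,s_1,s_2,\dots)}(t/b,bz_1,z_2,\dots)&&(b\ne0).
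\end{aligned}
\end{equation}

Let $L\subset\Qb((x))$ be a finite extension of $\Qb(x)$. Set $\cI_0=\Qb$, and let $\cI_w$ consist of the series in $\Qb[[x]]$ whose derivative is a finite sum of terms $If'/f$, with $I\in\cI_{w-1}$ and $f\in L^*$. The Leibniz rule gives $\cI_v\cI_w\subseteq\cI_{v+w}$. The chain rule gives $\Li_{\bs}(f)\in\cI_{|\bs|}$ whenever $f\in L$ and $f(0)=0$. A {\em polylogarithmic series over $L$ of level at most $w$} is a finite sum of products $RI$, with $R\in L\cap\Qb[[x]]$ and $I\in\cI_w$. By induction on $w$, its coefficients of degree less than $p$ are integral for large $p$. All the polylogarithmic closed forms in~\cite{MT18} are of this kind, with $L=\Qb(\sqrt{1-4x})$.

\begin{theorem}\label{thm:rational}
Suppose that $L$ has genus zero. Let $F$ be a polylogarithmic series over $L$ of level at most $w$, and let $e\ge1$. Then for all large primes $p$ we have
\begin{equation}\label{eq:closed}
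T_pF\equiv\sum_{j=1}^Jp^{e_j}\,a_j\,b_j^p\,\pounds_{\bs_j}(\bz_j)\pmod{p^e},
\end{equation}
where $0\le e_j<e$ and $|\bs_j|\le w+e-1$, where $a_j$, $b_j$ and the entries of $\bz_j$ belong to $\Omega$, and where all these data are independent of $p$.
\end{theorem}

For the proof, let $\cS_w$ be the set of functions of a large prime $p$ which are equal to a fixed finite sum of terms $\rho(p)\,a\,b^p\,\pounds_{\bs}(\bz)$. Here $|\bs|\le w$, the elements $a$, $b$ and the entries of $\bz$ belong to $\Omega$, and $\rho$ is a rational function over $\Q$ which is regular at $0$.

\begin{lemma}\label{lemma:coefficient}
Let $I=\Li_{\bs}(z_1t,z_2,\dots,z_\ell)$ with all $z_i\in\Omega^*$, and let $R\in\Omega(t)$ be regular at $t=0$. Then $[t^{p-1}](RI)$ belongs to $\cS_{|\bs|}$.
\end{lemma}

\begin{proof}
For the moment let $s_1$ be any integer. For $j\ge0$ let $\Sigma_j$ be the sum in Equation~\eqref{eq:fmp} with the bound $p-j$ in place of $p$. We show by induction on the depth that $\Sigma_j\in\cS_w$, where $w=\max(s_1,0)+s_2+\dots+s_\ell$. The difference $\Sigma_{j-1}-\Sigma_j$ is $z_1^{p-j}(p-j)^{-s_1}$ times a sum of the same kind and of smaller depth, so we may assume $j=0$. If $s_1>0$ there is nothing to prove. Otherwise there is a polynomial $Q$ with $z_1Q(k+1)-Q(k)=k^{-s_1}$. The sum over $k_1$ then telescopes to $z_1^pQ(p)-z_1^{k_2+1}Q(k_2+1)$, where $k_2=0$ if $\ell=1$, and the depth drops again.

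By partial fractions, for all but finitely many $k$ the coefficient $[t^k]R$ is a fixed finite sum of terms $Q_a(k)a^k$, with $a\in\Omega^*$ and $Q_a$ a polynomial. This settles the case $\ell=0$. If $\ell>0$ it shows that $[t^{p-1}](RI)$ is a combination, with coefficients of the form $p^iab^p$, of finitely many sums $\Sigma_0$ in which $s_1$ is replaced by an integer not exceeding it and $z_1$ is rescaled, and of finitely many coefficients $[t^{p-j}]I=\Sigma_{j-1}-\Sigma_j$. All of these belong to $\cS_{|\bs|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
We have $L=\Qb(t)$, and after a fractional linear transformation we may assume $t=x+O(x^2)$. Thus $x=\phi(t)$ with $\phi$ as in Theorem~\ref{thm:basic}.

If $I\in\cI_w$ then $\dd I=\sum_bI_b\,\dd t/(t-b)$ with $I_b\in\cI_{w-1}$, and $I_0(0)=0$ because $I$ is a power series. By Equations~\eqref{eq:integration} and induction, $\cI_w$ is spanned by series $\Li_{\bs}(z_1t,z_2,\dots,z_\ell)$ with $|\bs|\le w$ and $z_i\in\Qb^*$.

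We may assume $F=RI$ with $I\in\cI_w$. The series $\psi=\log(t/\phi(t))$ belongs to $\cI_1$ and has no constant term, so Equation~\eqref{eq:coefficient} reads
\[
T_pF=-x^p\sum_{j=0}^{p-1}\frac{p^j}{j!}\,[t^{p-1}]\bigl(\lambda R\cdot I\psi^j\bigr).
\]
For large $p$ the coefficients of degree less than $p$ in $\lambda$, $R$, $I$ and $\psi$ are integral. Hence the terms with $j\ge e$ vanish modulo $p^e$. The others belong to $\cS_{w+e-1}$ by Lemma~\ref{lemma:coefficient}, because $I\psi^j\in\cI_{w+j}$. It remains to replace each factor $\rho(p)$ with its Taylor polynomial of degree $e-1$.
\end{proof}

\section{An example: the binomial coefficients $\binom{rk}{k}$}\label{sec:rk}

Fix $r\ge2$ and let $\phi(t)=t(1-t)^{r-1}$. Let $\beta_1,\dots,\beta_r$ be the roots of $\phi(t)=x$, where $\beta=\beta_1$ is the power series without constant term, and set $\alpha_i=1-\beta_i$. All the $\alpha_i$ and $\beta_i$ are units at every place. We consider the series
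\[
F_d(x)=\sum_{k=1}^\infty\binom{rk}{k}\frac{x^k}{k^d}.
\]
Lagrange inversion gives $[x^k]\Li_1(\beta)=\frac1k\binom{rk-1}{k-1}$, whence $F_1=r\Li_1(\beta)$. We also have
\[
\dd F_{d+1}=F_d\,\frac{\dd x}{x},\qquad\frac{\dd x}{x}=\frac{\dd\beta}{\beta}+(1-r)\frac{\dd\beta}{1-\beta}.
\]
Together with Equations~\eqref{eq:integration} this yields
\begin{equation}\label{eq:Fd}
F_0=\frac{r\beta}{1-r\beta},\qquad F_d=r\sum_{|\bs|=d}(1-r)^{\ell(\bs)-1}\Li_{\bs}(\beta)\quad(d\ge1).
\end{equation}

Let $\nu(\bs)$ be the largest $i$ with $s_i>1$, and let $\nu(\bs)=1$ if there is none. For $d\ge1$ and $m\ge0$ set
\[
\Lambda_{d,m}(t)=\sum_{|\bs|=d+m}(1-r)^{\ell(\bs)-1}\left(\binom{\ell(\bs)}{m}-\binom{\nu(\bs)-1}{\ell(\bs)-m}\right)\pounds_{\bs}(t).
\]
Only lists with $m<\ell(\bs)<p$ contribute, so $\Lambda_{d,m}=0$ for $m\ge p-1$. We abbreviate
\[
\Lambda_d(t)=\Lambda_{d,0}(t)=\sum_{|\bs|=d}(1-r)^{\ell(\bs)-1}\pounds_{\bs}(t).
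\]

\begin{theorem}\label{thm:rk}
Let $r\ge2$ and $d\ge1$. For every prime $p$ we have the identity
\begin{equation}\label{eq:long}
\sum_{0<k<p}\binom{rk}{k}\frac{x^k}{k^d}=r\sum_{m\ge0}(-p)^m\sum_{i=1}^r\alpha_i^{(r-1)p}\Lambda_{d,m}(\beta_i).
\end{equation}
If $p$ does not divide $r$, we also have
\begin{equation}\label{eq:short}
\sum_{0<k<p/r}\binom{rk}{k}\frac{x^k}{k^d}\equiv\sum_{i=1}^r\Lambda_d(\beta_i)\pmod p.
\end{equation}
\end{theorem}

Keeping only the terms with $m<e$ in Equation~\eqref{eq:long} gives a congruence modulo $p^e$.

\begin{proof}
We apply Theorem~\ref{thm:basic} to $F_d$ with $N=p$. There are no finite poles, $x/\beta_i=\alpha_i^{r-1}$, and
\[
(t/\phi(t))^p=\sum_{m\ge0}(-p)^m(1-r)^m\,\frac{\Li_1(t)^m}{m!}.
\]
By Equations~\eqref{eq:integration}, $\Li_{\bs}(t)$ is the iterated integral attached to the word $0^{s_1-1}1\cdots0^{s_\ell-1}1$, and products of iterated integrals are given by shuffles of words. The series $\Li_1(t)^m/m!$ corresponds to the word $1^m$. To find the coefficient of $\Li_{\bs}(t)$ in its product with $F_d(\phi(t))$, we count the ways of deleting $m$ ones from the word of $\bs$ so that the remaining word ends in a one. The $\ell-m$ ones which are kept must not all be among the first $\nu(\bs)-1$, so there are $\binom{\ell}{m}-\binom{\nu(\bs)-1}{\ell-m}$ ways. Each contributes $r(1-r)^{\ell-m-1}$ by Equation~\eqref{eq:Fd}. Hence $H=r\sum_m(-p)^m\Lambda_{d,m}$, which proves Equation~\eqref{eq:long}.

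Now let $q$ be a power of $p$, and let $0<k<q$ be such that $p$ does not divide $\binom{rk}{k}$. Write $(r-1)k=jq+h$ with $0\le h<q$, so that $0\le j\le r-2$. By Kummer's theorem $k+h<q$. In particular, $j=0$ exactly when $k<q/r$. Moreover,
\[
T_q(\phi^k)\equiv t^k(1-t)^h=\phi(t)^k(1-t)^{-jq}\pmod p.
\]
The $1/\alpha_i$ are the roots of $xz^r-z+1$, and so $\sum_i\alpha_i^{-j}=0$ for $0<j\le r-2$. Therefore $\sum_i(T_q\phi^k)(\beta_i)$ is congruent to $rx^k$ if $k<q/r$, and to zero otherwise. Take $q=p$, multiply by $\binom{rk}{k}/k^d$ and sum over $k$. Because $T_p(F_d\circ\phi)=r\Lambda_d$, we obtain Equation~\eqref{eq:short}.
\end{proof}

Up to level three the polynomials $\Lambda_d$ reduce to ordinary finite polylogarithms. For $p>3$ we have $\Lambda_1=\pounds_1$ and, modulo $p$,
\begin{align*}
\Lambda_2(t)&\equiv\pounds_2(t)+(r-1)\pounds_2(1-t),\\
\Lambda_3(t)&\equiv r\pounds_3(t)+r(r-1)\pounds_3(1-t)+(r-1)(1-t)^p\pounds_3\Bigl(\frac{t}{t-1}\Bigr).
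\end{align*}
The first congruence follows from Equation~\eqref{eq:Mirimanoff}. The second also uses the identity $\Li_3(t/(t-1))=-\sum_{|\bs|=3}\Li_{\bs}(t)$, which comes from Equations~\eqref{eq:integration}. The truncation of its left-hand side is congruent to the polynomial $(1-t)^p\pounds_3(t/(t-1))$, whose coefficient of $t^p$ is $-\pounds_3(1)\equiv0$. This gives the congruence displayed in the Introduction. For $r=2$ and $d=1,2$, Equation~\eqref{eq:short} becomes the first two of Equations~\eqref{eq:MT}. For $d=1$ and any $r$ it is due to Mattarei and Tauraso~\cite[Section~4]{MT25}.

When $d=0$, both Theorem~\ref{thm:basic} and the second half of the above proof apply to any power $q$ of a prime $p\nmid r$. Since $T_q(F_0\circ\phi)=(rt-r^qt^q)/(1-rt)$, they give
\begin{align*}
\sum_{0<k<q}\binom{rk}{k}x^k&\equiv r\sum_{i=1}^r\alpha_i^{(r-1)q}\,\frac{\beta_i-\beta_i^q}{1-r\beta_i}\pmod p,\\
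\sum_{0<k<q/r}\binom{rk}{k}x^k&\equiv\sum_{i=1}^r\frac{\beta_i-\beta_i^q}{1-r\beta_i}\pmod p.
\end{align*}
These are proved for $q=p$ in~\cite[Section~4]{MT25}, in terms of $c_i=1-1/\beta_i$, and their extension to all $q$ is raised there as a question.

\section{Closed forms modulo a prime}\label{sec:closed}

To show that a closed form does not exist we need a definition, and we choose a generous one. For a place $\pp$ above $p$, let $K_\pp$ be the separable closure of $\F_p(x)$ in the residue field of $\pp$. The derivation $\dd/\dd x$ extends to $K_\pp$. Its field of constants is the field $K_\pp^p$ of $p$th powers, over which $1,x,\dots,x^{p-1}$ is a basis of $K_\pp$.

\begin{definition*}
An element $u\in K_\pp$ is {\em $B$-algebraic over $v_1,\dots,v_m\in K_\pp$} if there is a polynomial $\Phi$ over $K_\pp^p$, of total degree at most $B$, such that $\Phi(x,v_1,\dots,v_m,Y)$ is a nonzero polynomial in $Y$ having $u$ as a root. When $m=0$ we say that $u$ is {\em $B$-algebraic}. We say that $u$ has {\em complexity at most $B$} if it is $B$-algebraic over at most $B$ values $\pounds_{\bs}(\bz)$, each of weight at most $B$ and with $B$-algebraic arguments.
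\end{definition*}

The truncations of a series $F$ {\em have a closed form} on a set of places if the residues of $T_pF$ at those places have bounded complexity. For example, $(1-4x)^{(p-1)/2}$ is $3$-algebraic. Bernoulli numbers, Fermat quotients and all other elements of $\Fb$ may be used freely as coefficients. The right-hand side of Equation~\eqref{eq:closed} has bounded complexity, as one sees by multiplying together the linear equations obtained from it by conjugating the $a_j$.

We will compare such closed forms with abelian integrals by means of differential algebra. Let $\cK$ be a differential field of characteristic zero, with algebraically closed field of constants $\cC$, and with an element $x$ such that $x'=1$. Let $\cA$ be the algebraic closure of $\cC(x)$ in $\cK$. Finitely many elements of $\cA$ always lie in the function field of a curve over $\cC$, so for $a\in\cA$ it makes sense to say that $a\,\dd x$ has no residues. Let $W$ be the $\cC$-span of all $f'/f$ with $f\in\cA^*$. We call a $\cC$-subspace $V$ of $\cK$ {\em logarithmic} if it has a basis $y_0=1,y_1,\dots,y_m$ with
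\[
y_j'=\sum_{i<j}w_{ji}\,y_i,\qquad w_{ji}\in W.
\]
The following lemma is a variant of known results. Its first part is close to the independence theorem of~\cite{DDMS}, and the arguments are in the tradition of Liouville's theorem, see~\cite{Rosenlicht}.

\begin{lemma}\label{lemma:Liouville}
Let $V$ be a logarithmic subspace of $\cK$, with a basis as above.
\begin{enumerate}
\item[(i)] The elements $y_0,\dots,y_m$ are linearly independent over $\cA$.
\item[(ii)] If $u\in\cK$ is algebraic over the field $\cA(V)$, if $u'\in\cA$, and if $u'\,\dd x$ has no residues, then $u\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $w\in W$ can be written as $\sum_jc_jf_j'/f_j$ with the $c_j$ linearly independent over $\Q$. If $w\,\dd x$ has no residues, then the $f_j$ have no zeros or poles, and so $w=0$. In particular, $a\in\cA$ and $a'\in W$ imply $a\in\cC$.

Suppose that $y_0,\dots,y_j$ are linearly independent over $\cA$, and that $u=\sum_{i\le j}a_iy_i$, with $a_i\in\cA$, satisfies $u'\in\cA+\sum_{i\le j}Wy_i$. The coefficient of $y_i$ in $u'$ is $a_i'+\sum_{l>i}a_lw_{li}$. By descending induction,
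\begin{equation}\label{eq:descent}
a_1,\dots,a_j\in\cC,\text{ and the coefficient of $y_0$ in $u'$ lies in }a_0'+W.
\end{equation}
If $y_{j+1}$ were such an element $u$, we would also get $a_0'\in W$, whence $a_0\in\cC$. This contradicts independence over $\cC$, and (i) follows by induction on $j$.

In (ii), let $u^N+b_1u^{N-1}+\dots=0$ be the minimal equation of $u$ over $\cA(V)$. Differentiating it gives $Nu'+b_1'=0$, so $u\in\cA(V)$. The set $J$ of all $b\in\cA[V]$ with $bu\in\cA[V]$ is a nonzero ideal, and it is closed under differentiation. The polynomials over $\cC$ of degree at most a given bound in $y_1,\dots,y_m$ form a logarithmic subspace, as one sees by giving $y_i$ the weight $i$ and ordering the monomials by weight. So we may enlarge $V$, without changing $\cA[V]$, until $J$ contains an element $b=y_j+\sum_{i<j}a_iy_i$ with $a_i\in\cA$. If $j$ is minimal then $b'=0$. Hence $b$ is a nonzero constant, and $u\in\cA[V]$.

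After enlarging $V$ once more, $u$ is a linear combination of the $y_i$ over $\cA$. Now~\eqref{eq:descent} gives $u'=a_0'+w$ with $w\in W$. Since $w\,\dd x$ has no residues we have $w=0$, and $u\in a_0+\cC$.
\end{proof}

The passage from characteristic $p$ to this setting is by ultraproducts. Fix a sequence of places whose primes tend to infinity, and a nonprincipal ultrafilter on it. Let $\cK\supset\cC\supset\cC_0$ be the ultraproducts of the fields $K_\pp\supset K_\pp^p\supset\Fb$. Then $\cK$ is a differential field of characteristic zero with field of constants $\cC$. The latter is algebraically closed, because every polynomial of degree less than $p$ over the separably closed field $K_\pp^p$ splits. Reduction embeds $\Omega$ in $\cK$ as a differential field, because the discriminant of the minimal polynomial of a given element is a unit for large $p$.

We evaluate finite multiple polylogarithms on $\cK$ componentwise. Let $\cP$ be the algebraic closure in $\cK$ of the field generated over $\cA$ by all values $\pounds_{\bs}(\bz)$ with arguments in $\cA$. If $T_pF$ is integral for large $p$, its residues define an element $TF$ of $\cK$. If those residues have bounded complexity, then $TF\in\cP$.

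\begin{lemma}\label{lemma:P}
\begin{enumerate}
\item[(i)] Every element of $\cP$ is algebraic over $\cA(V)$ for some logarithmic subspace $V\subset\cP$. In particular, $\cP$ is a differential field.
\item[(ii)] Suppose that $TF\in\cP$, that $\cD$ is a linear differential operator over $\Qb(x)$, and that the Laurent series $f=\cD F$ is algebraic. Then $Tf\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the derivative of $\pounds_{\bs}(\bz)$, a nonconstant argument $z_i$ contributes $z_i'/z_i$ times the same sum with $s_i$ lowered by one. If $s_i=1$ we can sum over $k_i$. With $k_0=p$ and $k_{\ell+1}=0$ we have
\[
\frac{z_i'}{z_i}\sum_{k_{i-1}>k_i>k_{i+1}}z_i^{k_i}=\frac{z_i'}{1-z_i}\,z_i^{k_{i+1}}-\frac{z_i'}{z_i(1-z_i)}\,z_i^{k_{i-1}}.
\]
Because $z_1^p\in\cC$, the derivative is in all cases a combination, with coefficients in $W$, of values of lower weight with arguments in $\cA$. Given finitely many values, adjoin $1$ and all those which arise by repeating this step. Order them by weight, and discard each one which depends linearly over $\cC$ on its predecessors. The result is a basis of a logarithmic subspace, and (i) follows.

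For (ii), choose a nonzero polynomial $\rho$ such that $\rho\cD$ is a polynomial in $x$ and $x\,\dd/\dd x$. For large $p$ both $\rho\,\cD(T_pF)$ and $\rho\,T_pf$ are Laurent polynomials with integral coefficients and of degree at most $p+O(1)$. Both agree with $\rho f$ in degrees less than $p$. Their difference is therefore $x^p$ times a polynomial of bounded degree, and defines an element of $\cC[x]$. Since $\cD(TF)\in\cP$ by (i), we conclude that $Tf\in\cP$.
\end{proof}

\section{Truncations of algebraic series}\label{sec:algebraic}

Let $L\subset\Qb((x))$ be an extension of $\Qb(x)$ of degree $n$, and let $C$ be its smooth projective curve. The inclusion of $L$ in $\Qb((x))$ determines a point $P$ of $C$, at which $x$ is a local parameter. For $f\in L$ we denote by $f_1=f,f_2,\dots,f_n$ its images under the $n$ embeddings of $L$ in $\Omega$ over $\Qb(x)$. For a subset $M$ of $L$, let $\Rel(M)$ be the space of row vectors $c\in\Qb^n$ such that $\sum_ic_if_i=0$ for all $f\in M$.

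\begin{theorem}\label{thm:algebraic}
Let $g$ be a power series such that $T_pg$ is integral for large $p$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] There are $a_1,\dots,a_J,b_1,\dots,b_J\in\Omega$ such that, for all large primes $p$ and all their powers $q$,
\[
T_qg\equiv\sum_{j=1}^Ja_j\,b_j^q\pmod p.
\]
\item[(b)] For some $B$, the residue of $T_pg$ is $B$-algebraic at all places above large primes.
\item[(c)] The series $g$ is algebraic, and its truncations have a closed form on the set of all places above large primes.
\item[(d)] The series $g$ is algebraic, and on the curve of $L=\Qb(x,g)$ every holomorphic differential $f\,\dd x$ with $\Rel(f)\supseteq\Rel(g)\cap\Z^n$ satisfies $f(0)=0$.
\end{enumerate}
\end{theorem}

Thus the obstruction comes from the holomorphic differentials which inherit the integer linear relations among the conjugates of $g$. The equivalence of (a) and (c) shows that finite polylogarithms never help in evaluating the truncations of an algebraic series modulo $p$.

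We need some preparation. Let $\tilde L$ be the normal closure of $L$ over $\Qb(x)$, with curve $\tilde C$ and Galois group $\Gamma$. The group $\Gamma$ permutes the $n$ embeddings. Let $\cE$ be the algebra of $n\times n$ matrices over $\Qb$ which commute with the resulting permutation matrices. It is closed under transposition, and under automorphisms of $\Qb$ applied to the entries. For $E\in\cE$ and $f\in L$, the product of $E$ and the column $(f_i)$ is the column of conjugates of an element $Ef\in L$. This action is $\Qb(x)$-linear, commutes with $\dd/\dd x$, and satisfies
\[
\Tr(Ef\cdot h)=\Tr(f\cdot E^{\mathsf T}h),
\]
where $\Tr$ is the trace to $\Qb(x)$. By pulling back to $\tilde C$ we see that it preserves regularity at all points above a given value of $x$, and that $(Ef)\,\dd x$ is holomorphic if $f\,\dd x$ is.

By Maschke's theorem, every $\Gamma$-stable space $S$ of row vectors is the left kernel of an idempotent $E\in\cE$, which can be taken rational if $S$ is defined over $\Q$. The rows of $1-E$ span $S$, and hence
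\begin{equation}\label{eq:EL}
EL=\{f\in L:\Rel(f)\supseteq S\}.
\end{equation}

\begin{lemma}\label{lemma:module}
Let $M$ be a $\Qb(x)$-subspace of $L$ which is closed under differentiation, and let $E\in\cE$ be an idempotent with left kernel $\Rel(M)$. Then $M=EL$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:EL} gives $M\subseteq EL$. Consider the space of $c\in\tilde L^n$ with $\sum_ic_if_i=0$ for all $f\in M$. It is closed under differentiation, so its reduced echelon basis has constant entries, and it is spanned by $\Rel(M)$. If $h\in L$ is orthogonal to $M$ under the trace form, then $(h_i)$ lies in this space, and hence $h$ is orthogonal to $EL$. Thus $EL\subseteq M$.
\end{proof}

Call $E\in\cE$ {\em admissible} if $(Ef)(0)=0$ for every holomorphic differential $f\,\dd x$ on $C$. Fix $v\in L$ such that $v-1/x$ is regular at $P$, and $v$ is regular at the other points above $x=0$. For $f\,\dd x$ holomorphic we have
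\begin{equation}\label{eq:pairing}
\sum_{x(Q)=0}\Res_Q\bigl(E^{\mathsf T}v\cdot f\,\dd x\bigr)=\Res_{x=0}\Tr(v\cdot Ef)\,\dd x=(Ef)(0).
\end{equation}

We will use the standard facts on reduction of curves. For large $p$, the residue fields of $L$ and $\tilde L$ are function fields over $\Fb$, with the same genera and the same Galois group. For finitely many given functions, differentials and divisors, reduction is then compatible with local expansions, residues and Riemann--Roch spaces. Given matrices of $\cE$ act on the reduced field as well. There we have $(Ef)^q=E^{(q)}(f^q)$ for every power $q$ of $p$, where $E^{(q)}$ is the matrix of $q$th powers of the entries of $E$.

\begin{prop}\label{prop:sufficient}
Let $g\in L$ be a power series, and let $E,E'\in\cE$ with $Eg=g$ and $E'$ admissible. There are finitely many $a_j,b_j\in\Omega$ such that $T_qg\equiv\sum_ja_jb_j^q\pmod\pp$ whenever $p$ is large, $q$ is a power of $p$, and $E'^{(q)}\equiv E\pmod\pp$.
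\end{prop}

\begin{proof}
By Equation~\eqref{eq:pairing}, the principal parts of $E'^{\mathsf T}v$ above $0$ pair to zero with all holomorphic differentials. By the duality theorem~\cite[Chapter~II]{Serre} there is $h\in L$, with poles only above $0$, such that $w=h-E'^{\mathsf T}v$ is regular above $0$. On the reduced curve we have $h^q=E^{\mathsf T}(v^q)+w^q$. Since $Eg=g$, it follows that
\begin{equation}\label{eq:traces}
\Tr(gh^q)=\Tr\bigl(g\,(v+w)^q\bigr).
\end{equation}

This rational function is the sum of its principal parts, where the principal part at infinity includes the constant term. Its expansion at a value of $x$ is the sum of the local traces from the points $Q$ above that value. Let $\rho_Q\in\Qb(x)$ be the principal part of the local trace of $g$ from $Q$, which vanishes for all but finitely many $Q$. For $Q\ne P$ set $c_Q=(v+w)(Q)$ if $x(Q)=0$, and $c_Q=h(Q)$ otherwise.

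Use the right-hand side of Equation~\eqref{eq:traces} above $0$, and the left-hand side elsewhere. At a point $Q\ne P$ the factor multiplying $g$ differs from $c_Q^q$ by a function vanishing to order at least $q$. For large $p$ this exceeds the order of every pole of $g$, so $Q$ contributes $c_Q^q\rho_Q$. At $P$ the factor is $x^{-q}$ plus a regular function, so $P$ contributes $x^{-q}T_qg$. Therefore
\[
T_qg\equiv\sum_{i=1}^ng_i\,(xh_i)^q-\sum_{Q\ne P}\rho_Q\,(c_Qx)^q\pmod\pp.\qedhere
\]
\end{proof}

For the converse we return to the ultraproducts of Section~\ref{sec:closed}. The last step of the proof is a concrete form of the classical fact that Frobenius embeds the first cohomology of the structure sheaf of a curve in its de Rham cohomology.

\begin{prop}\label{prop:necessary}
Let $E,E'\in\cE$ satisfy $E'^{(p)}\equiv E\pmod\pp$ along the chosen sequence of places. If $Tf\in\cP$ for all $f\in EL$, then $E'$ is admissible.
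\end{prop}

\begin{proof}
Fix an effective divisor $D$ on $C$, supported above $x=\infty$, whose degree exceeds that of a canonical divisor. By Riemann--Roch, on each reduced curve there is a function $u$ such that $u-x^{-p}$ is regular at $P$ and the other poles of $u$ are bounded by $D$. Set $y=E^{\mathsf T}u$. We use the same letters for the resulting elements of $\cK$.

We first show that $y\in\cP$. For fixed $f\in L$, the function $fu-x^{-p}T_pf$ has a pole of bounded order at $P$, and the other poles of $fu$ are bounded by a fixed divisor. Also, $x^{-p}T_pf$ is regular away from $x=0$. Hence $\Tr(fu)-x^{-p}T_pf$ is a rational function of bounded degree, and defines an element of $\cC_0(x)$. Applying this to $Ef$ we find that $\Tr(fy)=\Tr(Ef\cdot u)$ defines an element of $\cP$, for every $f\in L$. Now let $f$ run over a basis of $L$, and expand $y$ in the dual basis. This gives $y\in\cP$.

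Next, $\dd u$ is regular at $P$ because $\dd(x^{-p})=0$. So the poles of $\dd u$ are bounded by $2D$, and $u'$ lies in the reduction of a fixed finite-dimensional $\Qb$-subspace of $L$. The same is true of $y'=E^{\mathsf T}u'$. Thus in $\cK$ we have $y'\in\cC_0\otimes_{\Qb}L$. (The fields $\cC$ and $L$ are linearly disjoint over $\Qb$, which is the field of constants of $L$.) The differential $y'\,\dd x$ has no residues, since it is exact on each reduced curve. Lemmas~\ref{lemma:P}(i) and~\ref{lemma:Liouville}(ii) now give $y\in\cA$.

Taking a normalized trace, we find a primitive of $y'$ in the function field of $C$ over $\cC$. Its poles are among those of $y'\,\dd x$, which are defined over $\Qb$, so it belongs to $\cC\otimes_{\Qb}L$. Applying a $\cC_0$-linear projection $\cC\to\cC_0$ we obtain $z\in\cC_0\otimes_{\Qb}L$ with $z'=y'$. Consequently, for arbitrarily large $p$ there is a function $z$ on the reduced curve, with all its poles of order less than $p$, such that $y-z$ has zero derivative. Write $y-z=h^p$, where $h$ is a function on the reduced curve.

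Away from the fibre above $0$ the poles of $y$ have bounded order. Hence those of $h^p$ have order less than $p$, and $h$ is regular there. Above $0$ the function $u-v^p$ is regular, and so is its image under $E^{\mathsf T}$, which is $y-(E'^{\mathsf T}v)^p$. Thus $(h-E'^{\mathsf T}v)^p$ differs from $-z$ by a function regular above $0$, which forces $h-E'^{\mathsf T}v$ to be regular above $0$.

Finally, let $f\,\dd x$ be holomorphic on $C$. The residue theorem for $hf\,\dd x$ and Equation~\eqref{eq:pairing} give $(E'f)(0)\equiv0\pmod\pp$. This holds for arbitrarily large $p$, so $(E'f)(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Condition (a) implies (b), again by conjugating the $a_j$.

Assume (b). The residues of $x^i(T_pg)^j$, for $i+j\le B$, are linearly dependent over $K_\pp^p$. Their coordinates in the basis $1,x,\dots,x^{p-1}$ lie in $\Fb[x^p]$. So they satisfy a linear relation over $\Fb[x^p]$ whose coefficients are not all divisible by $x^p$. It follows that the series $x^ig^j$, truncated before degree $p$, have linearly dependent residues over $\Fb$. Each maximal minor of the infinite matrix of coefficients of these series therefore vanishes modulo all large primes, and so is zero. Hence $g$ is algebraic, and (c) holds.

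Now let $g$ be algebraic, and let $L=\Qb(x,g)$. Choose an idempotent $E\in\cE$ with left kernel $\Rel(g)$, and let $\tau(E)$ run over its finitely many conjugates under automorphisms $\tau$ of $\Qb$. By Galois descent, $\bigcap_\tau\tau(\Rel(g))$ is spanned by $\Rel(g)\cap\Z^n$. Let $E_0\in\cE$ be a rational idempotent with this left kernel. By Equation~\eqref{eq:EL} we have $E_0g=g$, and (d) says exactly that $E_0$ is admissible. So (d) implies (a), by Proposition~\ref{prop:sufficient} with both matrices equal to $E_0$.

Assume (c). For each $\tau$, Chebotarev's theorem provides places above arbitrarily large primes with $\tau(E)^{(p)}\equiv E\pmod\pp$. Along these we have $Tg\in\cP$. By Lemma~\ref{lemma:module}, $EL$ is spanned over $\Qb(x)$ by $g$ and its derivatives, so Lemma~\ref{lemma:P}(ii) gives $Tf\in\cP$ for all $f\in EL$. By Proposition~\ref{prop:necessary}, every $\tau(E)$ is admissible. The column space of $E_0$ is the sum of those of the $\tau(E)$, so by Maschke's theorem $E_0=\sum_\tau\tau(E)X_\tau$ for some $X_\tau\in\cE$. Since the $X_\tau$ preserve holomorphic differentials, $E_0$ is admissible, and (d) holds.
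\end{proof}

The two propositions also tell us at which places a closed form exists when (d) fails. For large $p$, every place satisfies $\tau(E)^{(p)}\equiv E$ for some $\tau$. The complexity of $T_pg$ is bounded on the places where $\tau(E)$ is admissible, and tends to infinity with $p$ on the others. For example, let $g=\bigl((1-x)(1-2x)\bigr)^{1/3}$. For odd $p\equiv2\pmod3$ we have $T_pg\equiv g^{p+1}\pmod p$. For $p\equiv1\pmod3$ there is no closed form, because $g^{-2}\in\Qb(x)g$ and $\dd x/g^2$ is holomorphic.

\section{Polylogarithmic series on curves of positive genus}\label{sec:genus}

We can now show that the hypothesis of Theorem~\ref{thm:rational} is necessary, even for ordinary polylogarithms of a single generator, modulo $p$, and on an arbitrarily sparse set of primes.

\begin{theorem}\label{thm:main}
Let $\beta\ne0$ be a power series without constant term which is algebraic of degree $n$ over $\Qb(x)$, and let $L=\Qb(x,\beta)$. The following conditions are equivalent.
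\begin{enumerate}
\item[(a)] The field $L$ has genus zero.
\item[(b)] For every $e\ge1$, every polylogarithmic series over $L$ satisfies a congruence of the form~\eqref{eq:closed} for all large $p$.
\item[(c)] The truncations of $\Li_1(\beta),\dots,\Li_n(\beta)$ all have closed forms on some sequence of places whose primes tend to infinity.
\end{enumerate}
\end{theorem}

We isolate a step which will be used again in Section~\ref{sec:applications}.

\begin{lemma}\label{lemma:genus}
Let $M=\{f\in L:Tf\in\cP\}$. If $\Rel(M)=0$, then $L$ has genus zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:P}(ii), $M$ is a $\Qb(x)$-subspace closed under differentiation, so $M=L$ by Lemma~\ref{lemma:module}. Proposition~\ref{prop:necessary} with $E=E'=1$ shows that all holomorphic differentials vanish at $P$. By Riemann--Roch there is a function whose only pole is a simple pole at $P$, and so the genus is zero.
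\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:rational} shows that (a) implies (b), and (b) implies (c). Assume (c), form the ultraproduct along the given sequence, and let $M$ be as in Lemma~\ref{lemma:genus}. We must show that every $c\in\Rel(M)$ is zero.

We compute with meromorphic functions on a disc in $\C$ on which all the conjugates $\beta_i$ are holomorphic and avoid $0$ and $1$. Choose branches of $\log\beta_i$, and branches of $\Li_j(\beta_i)$ such that $\Li_j(\beta_i)'=\Li_{j-1}(\beta_i)\,\beta_i'/\beta_i$. For $1\le d\le n$ let $U_d$ be the $\C$-span of the functions $\log^j\beta_i$, where $0\le j<d$ and $1\le i\le n$. We claim that
\begin{equation}\label{eq:functional}
\sum_{i=1}^nc_i\Li_d(\beta_i)\in U_d.
\end{equation}

Any differential operator over $\Qb(x)$ can be written as $\sum_jb_j\theta^j$, where $b_j\in L$ and $\theta=(\beta/\beta')\,\dd/\dd x$. The vector $(b_0,\dots,b_{d-1})\in L^d$ depends $\Qb(x)$-linearly on the operator. Let $\cD$ be a nonzero operator, of least order $N$, for which this vector vanishes. Conjugating the expression $\cD=\sum_{j\ge d}b_j\theta^j$ shows that $\cD$ annihilates $U_d$.

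By minimality, the vectors attached to $(\dd/\dd x)^m$ for $0\le m<N$ are linearly independent over $\Qb(x)$. So the $N\times nd$ matrix of the conjugates of their entries has rank $N$. The matrix with entries $(\dd/\dd x)^m\log^j\beta_i$ arises from it by invertible triangular column operations, and also has rank $N$. Hence $\dim U_d\ge N$, and $U_d$ is the whole solution space of $\cD$.

Since $\Li_j$ is a rational function for $j\le0$, the series
\[
\cD\Li_d(\beta)=\sum_{j\ge d}b_j\Li_{d-j}(\beta)
\]
belongs to $L$, and its conjugates are the functions $\cD\Li_d(\beta_i)$. By Lemma~\ref{lemma:P}(ii) it belongs to $M$. Thus $\cD$ annihilates $\sum_ic_i\Li_d(\beta_i)$, which proves the claim.

Now apply Lemma~\ref{lemma:Liouville}(i) in the field of meromorphic functions on the disc. The space $V$ spanned by $U_n$ and the $\Li_d(\beta_i)$ with $1\le d\le n$ is logarithmic, so multiplication embeds $W\otimes_\C V$ in that field. Hence every linear form $\mu$ on $W$ defines a linear map $\partial_\mu\colon V\to V$, which sends $y$ to $\sum_j\mu(w_j)y_j$ whenever $y'=\sum_jw_jy_j$ with $w_j\in W$ and $y_j\in V$.

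Set $\mu_i=\mu(\beta_i'/\beta_i)$, and choose $\mu$ so that $\mu_i=\mu_j$ only if $\beta_i'/\beta_i=\beta_j'/\beta_j$. The map $\partial_\mu^{d-1}$ sends $U_d$ into $\C$, and sends $\Li_d(\beta_i)$ to $\mu_i^{d-1}\Li_1(\beta_i)$. Applying it to Equation~\eqref{eq:functional} and differentiating, we obtain
\[
\sum_{i=1}^nc_i\,\mu_i^{d-1}\,\frac{\beta_i'}{1-\beta_i}=0\qquad(1\le d\le n).
\]
By Vandermonde's determinant, for each $j$ the sum of $c_i\beta_i'/(1-\beta_i)$ over those $i$ with $\mu_i=\mu_j$ vanishes. For these $i$ we have $\beta_i=\beta_j/\epsilon_i$ with distinct constants $\epsilon_i$. The functions $\beta_i'/(1-\beta_i)=\beta_j'/(\epsilon_i-\beta_j)$ are then linearly independent over $\C$, and so $c=0$.
\end{proof}

\section{Some applications}\label{sec:applications}

Theorem~\ref{thm:rk} deals with the ranges $0<k<p$ and $0<k<p/r$. Our first application finds all ranges $0<k<p/m$ over which an evaluation is possible.

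\begin{theorem}\label{thm:ranges}
Let $r\ge2$, $d\ge0$ and $m\ge1$, and consider the polynomial
\[
\sum_{0<k<p/m}\binom{rk}{k}\frac{x^k}{k^d}.
\]
If $m$ divides $r$ or $r-1$, then for every $e\ge1$ it has an evaluation of the form~\eqref{eq:closed} modulo $p^e$, valid for all large $p$. Otherwise its complexity modulo $p$ tends to infinity with $p$.
\end{theorem}

\begin{proof}
The substitution $x\mapsto x^m$ extends to an automorphism of $\Omega$ which permutes the places above each prime. For $p\nmid m$ it also extends to an automorphism of $K_\pp$, which increases complexities by a factor of at most $m$. So it suffices to prove both statements for the truncation $T_p$ of $F_d(x^m)$.

By Equation~\eqref{eq:Fd}, $F_d(x^m)$ is a polylogarithmic series over $L=\Qb(x,\beta)$, where now $x^m=\beta(1-\beta)^{r-1}$. This field is a cyclic extension of $\Qb(\beta)$ of degree $m$. By the Riemann--Hurwitz formula its genus is
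\[
\bigl(m+1-\gcd(m,r)-\gcd(m,r-1)\bigr)/2,
\]
which vanishes exactly when $m$ divides $r$ or $r-1$. In that case Theorem~\ref{thm:rational} applies.

Conversely, suppose that the complexity is bounded along a sequence of primes tending to infinity. The space $M$ of Lemma~\ref{lemma:genus} contains $1$. By Lemma~\ref{lemma:P}(ii) it also contains
\[
m^{-d}(x\,\dd/\dd x)^dF_d(x^m)=r\beta/(1-r\beta).
\]
The Galois group of $t(1-t)^{r-1}-z$ over $\Qb(z)$ is transitive. It contains an $(r-1)$-cycle, coming from $z=0$, and a transposition, coming from $z=(r-1)^{r-1}/r^r$. Hence it is the symmetric group. The substitution $z=x^m$ replaces it with a normal subgroup which still contains that transposition, so $\Gamma$ is the symmetric group as well. Thus $\Rel(1)$, the space of vectors with zero sum, is an irreducible $\Gamma$-module. Its submodule $\Rel(M)$ is proper, because the conjugates of $r\beta/(1-r\beta)$ are distinct. Therefore $\Rel(M)=0$, and the genus is zero by Lemma~\ref{lemma:genus}.
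\end{proof}

A single algebraic series may satisfy Theorem~\ref{thm:algebraic} whatever the genus of its curve, provided its conjugates satisfy enough linear relations. This is always the case for hypergeometric series.

\begin{cor}\label{cor:hypergeometric}
Let $g={}_NF_{N-1}(\mathbf a;\mathbf b;\kappa x)$, with rational parameters and $\kappa\in\Q^*$, be algebraic. Then $g$ satisfies condition~(a) of Theorem~\ref{thm:algebraic}.
\end{cor}

\begin{proof}
The span $X$ of the conjugates of $g$ is a $\Gamma$-module consisting of solutions of the hypergeometric equation. Hence $\tilde C$ is branched at most above $0$, $1/\kappa$ and $\infty$. Let $\sigma_0$, $\sigma_1$ and $\sigma_\infty$ generate inertia groups there, with $\sigma_0g=g$. The local monodromy of the hypergeometric equation at $1/\kappa$ fixes a hyperplane pointwise~\cite[Section~2]{BH}, so $\sigma_1-1$ has rank at most one on $X$.

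Let $U$ be a nontrivial irreducible constituent of $X$. The image of the generator $g$ in $U$ is a nonzero vector fixed by $\sigma_0$. By the equivariant Riemann--Hurwitz formula, the multiplicity of $U$ in $H^1(\tilde C,\C)$ is
\[
\dim U-\dim U^{\sigma_0}-\dim U^{\sigma_1}-\dim U^{\sigma_\infty}\le\dim U-1-(\dim U-1)=0.
\]
The trivial module does not occur either. Since $H^1(\tilde C,\C)$ is defined over $\Q$, it contains no constituent of any Galois conjugate of $X$.

If $f\,\dd x$ is as in Theorem~\ref{thm:algebraic}(d), its conjugates span a quotient of $\Qb^n/\bigcap_\tau\tau(\Rel(g))$. That module embeds in the direct sum of the Galois conjugates of $X\cong\Qb^n/\Rel(g)$. Since holomorphic differentials embed in $H^1(\tilde C,\C)$, we get $f=0$.
\end{proof}

For example, Corollary~\ref{cor:hypergeometric} applies to the generating function of Chebyshev's integers $(30k)!\,k!/\bigl((15k)!\,(10k)!\,(6k)!\bigr)$, which is algebraic of degree $483840$, see~\cite{RV}.

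We saw at the end of Section~\ref{sec:algebraic} that, for an algebraic series, the existence of a closed form at a place is governed by a Frobenius element in a fixed number field. Our last result shows that a condition of a different nature appears at level one. Recall that $p$ is a {\em Wieferich prime} if it divides the Fermat quotient $q_p(2)=(2^{p-1}-1)/p$.

\begin{theorem}\label{thm:Wieferich}
Let
\[
F=\frac1{\sqrt{1-x^4}}\,\log\left(\frac12+\frac1{\sqrt{1-x^2}+\sqrt{1+x^2}}\right).
\]
The complexity of $T_pF$ modulo $p$ is bounded on the Wieferich primes, and tends to infinity along the other odd primes. Hence the truncations of $F$ have a closed form on some infinite set of primes if and only if there are infinitely many Wieferich primes.
\end{theorem}

\begin{proof}
Set $\xi=\sqrt{1-x^2}$, $\eta=\sqrt{1+x^2}$ and $g=1/(\xi\eta)$. For an odd prime $p$ let
\[
Q_p=\frac{g}{4p}\sum_{\epsilon,\delta=\pm1}\epsilon\delta\,(2+\epsilon\xi+\delta\eta)^p.
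\]
Only monomials of odd degree in both $\xi$ and $\eta$ survive in the sum, and their multinomial coefficients are multiples of $p$. So $Q_p$ is a polynomial in $\Z[x]$ of degree less than $p$. Apply the congruence $(a+b)^p\equiv a^p+b^p-p\,a^p\pounds_1(-b/a)\pmod{p^2}$ with $a=2+\epsilon\xi$ and $b=\delta\eta$. The terms $a^p$ and $b^p$ cancel in the sum, and we obtain
\[
Q_p\equiv-\frac g4\sum_{\epsilon,\delta=\pm1}\epsilon\delta\,(2+\epsilon\xi)^p\,\pounds_1\Bigl(\frac{-\delta\eta}{2+\epsilon\xi}\Bigr)\pmod p.
\]
Thus $Q_p$ has bounded complexity.

Now expand the definition of $Q_p$ at $x=0$. The term with $\epsilon=\delta=-1$ is divisible by $x^p$. In the other three we have $2+\epsilon\xi+\delta\eta=cY$, with $c=4,2,2$ and $Y(0)=1$, and $Y^p\equiv1+p\log Y\pmod{(x^p,p^2)}$. Since $(4^p-2\cdot2^p)/(4p)\equiv q_p(2)\pmod p$, we find
\[
\xi\eta\,Q_p\equiv q_p(2)+\log\frac{2+\xi+\eta}4-\frac12\log\frac{4-(\xi-\eta)^2}4\pmod{(x^p,p)}.
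\]
Because $4-(\xi-\eta)^2=(\xi+\eta)^2$, the two logarithmic terms add up to $\xi\eta F$. As $Q_p$ has degree less than $p$, we conclude that
\[
T_pF\equiv Q_p-q_p(2)\,T_pg\pmod p.
\]

This proves the statement on Wieferich primes. If $T_pF$ had bounded complexity along an infinite sequence of other primes, then in the corresponding ultraproduct we would have $Tg\in\cP$. For $L=\Qb(x,\sqrt{1-x^4})$, the space $M$ of Lemma~\ref{lemma:genus} would contain both $1$ and $g$, whence $\Rel(M)=0$. This is impossible, because $L$ has genus one.
\end{proof}

\end{document}
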